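\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\newcommand{\Cm}{\mathcal C^n_{\rm max}}
\newcommand{\Tg}{T_{\rm gel}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[Gelation as condensation]{Gelation as condensation: fluctuations and deviations of the giant cluster in Marcus--Lushnikov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study the Marcus--Lushnikov process with kernel $i\ell(j)+j\ell(i)$, where $\ell(k)\sim k^\lambda$ and $0<\lambda<1$, after its gelation time. We prove that the clusters other than the largest one are asymptotically a Poisson family in total variation. This gives a central limit theorem for the giant cluster. We also determine its moderate and large deviations. Unlike in the Erd\H{o}s--R\'enyi graph, the lower tail ceases to be Gaussian at the scale $n^{1/(2-\lambda)}$, and the large deviation principle has speed $n^\lambda$. All constants are expressed through the solution of Flory's equation.

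\tableofcontents

\section{Introduction and main results}

The Marcus--Lushnikov process starts from $n$ clusters of size one. Any two clusters, of sizes $i$ and $j$, merge at rate $K(i,j)/n$. We study three statistics of its state at time $t$: the size $\Cm$ of the largest cluster, the number $N^n_k$ of clusters of size $k$, and the total number of clusters $C_n=\sum_kN^n_k$.

For $K(i,j)=ij$ the clusters are the components of the random graph $G(n,1-e^{-t/n})$, and these statistics are well understood. Central limit theorems are proved in Pittel~\cite{Pit}, large deviation principles (LDPs) in O'Connell~\cite{OC} and Andreis et al.~\cite{AKP}, and moderate deviation principles (MDPs) in Puhalskii~\cite{Puh} and Sun~\cite{Sun}. Sun treats the components as the jumps of a compound Poisson process conditioned on its sum. She suggests on this basis that gelation and condensation in zero-range models have similar causes.

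Much less is known for other gelling kernels. Gelation was established by Jeon~\cite{Jeon} and Escobedo et al.~\cite{EMP}. Limit points of the process solve Flory's equation (Norris~\cite{Nor}, Fournier and Giet~\cite{FG}). For kernels comparable to $i^\lambda j+ij^\lambda$, Fournier and Lauren\c{c}ot~\cite{FL} showed that the lost mass is carried by the largest cluster. The recent large deviation results of Andreis et al.~\cite{AKLP} and of Shi and Sun~\cite{SS} concern the speed $n$. Fluctuations were studied formally by van Dongen and Ernst~\cite{vDE}, and rigorously by Kolokoltsov~\cite{Kol} in the absence of gelation. The Gaussian limits for a giant cluster that we know of all belong to random graph models; see Ma and Sun~\cite{MS} for a recent one.

In this paper we obtain the fluctuations and deviations after gelation for
\begin{equation}\label{K}
K(i,j)=i\ell(j)+j\ell(i),
\end{equation}
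where $\ell>0$ satisfies, for some $\lambda\in(0,1)$,
\begin{equation}\label{ell}
\ell(k)\sim k^\lambda,\qquad |\ell(k+1)-\ell(k)|=O(k^{\lambda-1}).
\end{equation}
The main example is $i^\lambda j+ij^\lambda$. Flory's equation for the densities of finite clusters is
\begin{equation}\label{flory}
\dot h_k=\sum_{i+j=k}\ell(i)j\,h_ih_j-(\ell(k)+k\beta)h_k,\qquad \beta=\sum_j\ell(j)h_j,
\end{equation}
with $h_k(0)=\ind{k=1}$, $h_k\ge0$ and $\sum_kkh_k\le1$. It has a unique solution (Lemma~\ref{lln}), for which no closed form is known. The gel mass $g=1-\sum_kkh_k$ is non-decreasing, and $\Tg=\inf\{t:g(t)>0\}$ is finite~\cite{Jeon,EMP}. For $t>\Tg$ we put
\[
\nu=\sum_kh_k(t),\qquad \chi=\sum_kk^2h_k(t),\qquad \Gamma=\int_0^tg(s)^{1+\lambda}ds,\qquad \kappa=\frac{\Gamma}{g(t)^\lambda}.
\]

\subsection{Statement of the results}
We assume \eqref{K} and \eqref{ell}, and fix $t>\Tg$.

\begin{theorem}[Equivalence of ensembles]\label{T1}
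There is a deterministic sequence $\eps_n\sim(\Gamma/g)n^{\lambda-1}$ with the following property. Put $\tilde h_k=h_ke^{-k\eps_n}$. Then the total variation distance between
\[
\big(N^n_k-\ind{\Cm=k}\big)_{k\ge1}
\]
and a family of independent Poisson variables with means $n\tilde h_k$ tends to zero. In particular, with
\[
k_n=n-n\sum_kk\tilde h_k=gn+\Big(\frac{\chi\Gamma}{g}+o(1)\Big)n^\lambda,
\]
the variables
\[
\frac{\Cm-k_n}{\sqrt n},\qquad \frac{N^n_k-n\tilde h_k}{\sqrt n},\qquad \frac{C_n-n\sum_j\tilde h_j}{\sqrt n}
\]
converge in law to centred Gaussian variables with variances $\chi$, $h_k$ and $\nu$. The second largest cluster has size $(1+o(1))(\kappa^{-1}\log n)^{1/\lambda}$ in probability.
\end{theorem}

For $z>0$, let
\[
J_n(z)=\min_{0\le y\le z}\Big\{\frac{(z-y)^2}{2\chi n}+\kappa y^\lambda\Big\}.
\]

\begin{theorem}[Moderate deviations]\label{T2}
Let $\sqrt{\log n}\ll a_n\ll\sqrt n$.
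\begin{itemize}
\item The largest cluster satisfies
\begin{align*}
\log\P\big(\Cm\ge k_n+a_n\sqrt n\big)&\sim-\frac{a_n^2}{2\chi},\\
\log\P\big(\Cm\le k_n-a_n\sqrt n\big)&\sim-J_n(a_n\sqrt n).
\end{align*}
Hence $(\Cm-k_n)/(a_n\sqrt n)$ obeys the MDP with speed $a_n^2$ and rate function $x^2/(2\chi)$ if and only if $a_n\ll n^{\lambda/(4-2\lambda)}$.
\item For each $k$, $(N^n_k-n\tilde h_k)/(a_n\sqrt n)$ obeys the MDP with speed $a_n^2$ and rate function $x^2/(2h_k)$.
\item $(C_n-n\sum_j\tilde h_j)/(a_n\sqrt n)$ obeys the MDP with speed $a_n^2$ and rate function $x^2/(2\nu)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Large deviations]\label{T3}
We have $\log h_k(t)\sim-\kappa k^\lambda$ as $k\to\infty$. The sequence $\Cm/n$ obeys the LDP on $[0,1]$ with speed $n^\lambda$ and rate function
\[
I(x)=\Gamma\big(j\varphi(p)+\varphi(1-jp)\big),\qquad 0<x\le g,
\]
where $p=x/g$, $j=\lfloor1/p\rfloor$ and $\varphi(p)=p^\lambda(1-p)$. Outside $(0,g]$, $I=\infty$.
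\end{theorem}

\subsection{The representation of the model}
For the kernels \eqref{K} the law of the cluster sizes has product form, so the sizes are again the jumps of a conditional compound Poisson process. This goes back to Lushnikov~\cite{Lus}. Granovsky and Kryvoshaev~\cite{GK} showed that the property characterises the kernels of the form \eqref{K}.

The difficulty is that the jump law is unknown. In~\cite{Sun} the weight of a giant jump comes from Stepanov's asymptotics for the probability of connectedness, which have no analogue here. We recover this weight by comparing systems with different numbers of particles. The comparison involves one functional of the history, the \emph{self-interaction}
\[
D_n(t)=\frac1{n^2}\int_0^t\sum_k\psi(k)N^n_k(s)\,ds,\qquad \psi(k)=k\ell(k).
\]
It is of order $n^{\lambda-1}$, and we need its fluctuations to be $o(n^{-1/2})$. For $\lambda\ge1/2$ this requires an estimate that passes through the gelation time (Proposition~\ref{conc}).

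\subsection{Relation with zero-range models}
Theorem~\ref{T1} is the counterpart for gelation of the theorem of Armend\'ariz and Loulakis~\cite{AL} on condensed zero-range processes. The corresponding statement fails for the Erd\H{o}s--R\'enyi graph: as stressed in~\cite{Sun}, the variances of its component counts are not those of the unconditioned ensemble.

The function $J_n$ is Nagaev's rate for sums with stretched exponential tails~\cite{Nag}. It also governs the onset of condensation in zero-range models~\cite{AGL}. Here $y$ is the size of a second large cluster. Such a cluster is the cheapest way to reduce the giant by much more than $n^{1/(2-\lambda)}$.

\subsection*{Outline of the paper}
Section~\ref{s2} contains the representation and the facts needed about Flory's equation. Section~\ref{s3} treats the jump weights, the self-interaction and the unconditioned sum. Theorem~\ref{T3} is proved in Section~\ref{s4}, and Theorems~\ref{T1} and~\ref{T2} in Section~\ref{s5}. Section~\ref{s6} discusses the limits of the method.

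\subsection*{Notations}
The time $t$ lies in a fixed compact subinterval of $(\Tg,\infty)$, and all estimates are uniform in it. The constants $c,C>0$ may change from line to line. The cluster sizes are $x_1\ge x_2\ge\cdots$, and $G_y=\sum_ix_i\ind{x_i>y}$. We extend $\psi$ by linear interpolation, so that $|\psi(x)-\psi(y)|\le C(x\vee y)^\lambda|x-y|$ when $x\vee y\ge1$. Note that $0\le D_n\le Cn^{\lambda-1}$. We write
\[
\sigma_n(z)=\min(z^2/n,z^\lambda),\qquad \eta=(1-\lambda)/10,
\]
so that $J_n\asymp\sigma_n$.

We use the following description of the dynamics. A cluster of size $x$ \emph{fires} at rate $\ell(x)$. It then chooses a uniform target among the $n$ particles and merges with the cluster of the target, if that is a different cluster. The total firing rate is at most $Cn$.

\section{Conditional compound Poisson processes}\label{s2}

\subsection{The jump weights}
For $\theta\ge0$, define $w^\theta_k$ by the triangular system
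\begin{equation}\label{w}
\dot w^\theta_k=\sum_{i+j=k}\ell(i)j\,w^\theta_iw^\theta_j-\ell(k)(1-\theta k)w^\theta_k,\qquad w^\theta_k(0)=\ind{k=1}.
\end{equation}

\begin{prop}\label{rep}
If $\sum_kk\gamma_k=n$, then at every time
\[
\E\Big[\ind{N^n=\gamma}\,e^{(\theta n-1)nD_n}\Big]=\frac{n!}{n^n}\prod_k\frac{(nw^\theta_k)^{\gamma_k}}{\gamma_k!}.
\]
\end{prop}

The case $\theta=1/n$ is the conditional compound Poisson representation.

\begin{proof}
View the state as a partition of $\{1,\dots,n\}$. The total merging rate is $\sum_i\ell(x_i)(1-x_i/n)$. The forward equation for the weighted law therefore has loss rate $\sum_i\ell(x_i)(1-\theta x_i)$. By \eqref{w}, this equation is solved by $\prod_ix_i!\,n^{1-x_i}w^\theta_{x_i}$. There are $n!/\prod_k(k!^{\gamma_k}\gamma_k!)$ partitions of type $\gamma$.
\end{proof}

\begin{lemma}\label{elem}
For $0\le\theta\le\theta'$ and $s\le t$,
\begin{equation}\label{comp}
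w^\theta_k(s)\le w^{\theta'}_k(s)\le w^\theta_k(s)\exp\big(C(\theta'-\theta)k^{1+\lambda}\big).
\end{equation}
If $\theta(i+j)\le1$, then
\begin{equation}\label{super}
w^\theta_{i+j}(t)\ge c\,w^\theta_i(t)w^\theta_j(t).
\end{equation}
\end{lemma}

\begin{proof}
System \eqref{w} has a comparison principle, by induction on $k$. Since $k^{1+\lambda}$ is superadditive, $w^\theta_k(s)\exp(C(\theta'-\theta)k^{1+\lambda}s)$ is a supersolution for the parameter $\theta'$. This gives \eqref{comp}.

For $0<r\le1$, the functions $r^{1-k}w^\theta_k(rs)$ solve \eqref{w} with the loss rates multiplied by $r$. Hence $w^\theta_k(rt)\ge r^{k-1}w^\theta_k(t)$ when $\theta k\le1$. Let $k=i+j$ with $j\ge i$. In the integral form of \eqref{w}, keep only the term $(i,j)$ and the times in $[t-t/k,t]$. This gives \eqref{super}.
\end{proof}

\subsection{Flory's equation}

\begin{lemma}\label{lln}
Equation \eqref{flory} has a unique solution. With $B(s)=\int_0^s\beta$, it satisfies $h_k=w^0_ke^{-kB}$ and $B+\nu=1$. For each $k$ and $\eps>0$ there is $c>0$ such that, for large $n$,
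\[
\P\Big(\sup_{s\le t}|N^n_k(s)/n-h_k(s)|>\eps\Big)\le e^{-cn}.
\]
\end{lemma}

\begin{proof}
For any solution, $h_ke^{kB}$ solves \eqref{w} with $\theta=0$. Summing \eqref{flory} over $k$ gives $\dot\nu=-\beta$, so $B+\sum_kw^0_ke^{-kB}=1$. The function $b\mapsto b+\sum_kw^0_ke^{-kb}$ is strictly increasing on the half-line where $\sum_kkw^0_ke^{-kb}\le1$. This determines $B$ and proves uniqueness.

Since $\ell(k)=o(k)$, the right side of \eqref{flory} is continuous on the compact set $\{h\ge0:\sum_kkh_k\le1\}$ with the product topology. The process $N^n_k/n$ satisfies the integrated equation up to $O(1/n)$ and a martingale. This martingale has jumps $O(1/n)$ at rate $O(n)$, so it exceeds a fixed level with exponentially small probability. By the Arzel\`a--Ascoli theorem, any sequence of paths along which each of these martingales tends uniformly to zero has a limit point, and every limit point solves \eqref{flory}. This proves existence and, by uniqueness, the estimate.
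\end{proof}

Put $h^\theta_k=w^\theta_ke^{-kB}$ and $\pi_n=n!e^nn^{-n}\in[1,3\sqrt n]$. Proposition~\ref{rep} becomes
\begin{equation}\label{rep2}
\E\Big[\ind{N^n=\gamma}\,e^{(\theta n-1)nD_n}\Big]=\pi_ne^{-n\nu}\prod_k\frac{(nh^\theta_k)^{\gamma_k}}{\gamma_k!}.
\end{equation}

To cross the gelation time we use solutions that start with a small amount of gel. For $s\ge0$ and $\rho\ge0$, let
\[
F_s(\rho)=\rho+\sum_kh_k(s)(e^{-k\rho}-1).
\]
The derivative $F_s'$ is increasing and concave, with values in $[0,1)$. Given $\zeta>0$, define $\tau(s)>0$ by $F_s(\tau)=\zeta$, and put
\[
\bar h_k=h_ke^{-k\tau},\qquad \bar g=F_s'(\tau)=1-\sum_kk\bar h_k,\qquad \bar\chi=F_s''(\tau),\qquad v=\bar\chi/\bar g^2.
\]
Concavity of $F_s'$ gives
\begin{equation}\label{seed}
\zeta\le\tau\bar g\le2\zeta,\qquad \tau\bar\chi\le\bar g,\qquad v\le1/\zeta.
\end{equation}
Let $\Psi_s=F_s'\circ F_s^{-1}$. Since $(\Psi_s^2)'=2F_s''\circ F_s^{-1}$, we have for $D\ge0$
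\begin{equation}\label{Psi}
\bar g\le\Psi_s(\zeta+D)\le\bar g\sqrt{1+2vD},\qquad 0\le\Psi_s'(\zeta+D)\le\bar\chi/\bar g.
\end{equation}

\begin{lemma}\label{seeded}
The functions $\tau$ and $v$ are non-increasing. For $r<s$, with $C$ independent of $\zeta$,
\begin{align}
\int_r^s\bar\chi\,\bar g^{\lambda-1}&\le C\big(\log(1/\bar g(r))\big)^\lambda\,v(r)^{1-\lambda},\label{H1}\\
\int_r^s\bar g^{1+\lambda}&\le C\big(\log(1/\bar g(r))\big)^\lambda\,v(s)^{-\lambda}.\label{H2}
\end{align}
On $(\Tg,\infty)$, $\chi$ is locally bounded and $g$ is continuous.
\end{lemma}

\begin{proof}
Let $\bar\beta=\sum_k\ell(k)\bar h_k$. By \eqref{flory}, $(\partial_sF_s)(\tau)=\bar g(\beta-\bar\beta)$, so $\dot\tau=\bar\beta-\beta\le0$. Thus $\bar h$ solves \eqref{flory} with $\bar\beta$ in place of $\beta$. Its tails are exponential, so we may differentiate its first two moments. With $A=\sum_k\psi(k)\bar h_k$, this gives
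\[
\frac{d}{ds}\log\bar g=A,\qquad -\dot v=\frac1{\bar g}\sum_kk^2\ell(k)\bar h_k.
\]
Since $2=\lambda(1+\lambda)+(1-\lambda)(2+\lambda)$, H\"older's inequality in $k$ yields
\[
v\,\bar g^{1+\lambda}=\bar\chi\,\bar g^{\lambda-1}\le CA^\lambda(-\dot v)^{1-\lambda}.
\]
H\"older's inequality in time gives \eqref{H1}. Dividing by $v$ first gives \eqref{H2}.

If $r>\Tg$, then $\bar g\ge g(r)>0$ on $[r,s]$. So \eqref{H2} bounds $\bar\chi(s)\le v(s)$ uniformly in $\zeta$, and letting $\zeta\to0$ bounds $\chi(s)$. The series $\sum_kkh_k$ then converges locally uniformly, so $g$ is continuous.
\end{proof}

\section{Asymptotic behaviour of the process}\label{s3}

\subsection{Basic estimates}
We count mergers between large clusters, in the spirit of~\cite{Jeon,FL}. The number $M_y(s)$ of mergers between two clusters larger than $y$ has compensator
\[
\Lambda_y(s)=\frac1n\int_0^s\sum_{x_i>y}\ell(x_i)(G_y-x_i).
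\]
Clusters larger than $y$ that arise from two clusters of size at most $y$ are pairwise disjoint. Hence $M_y\le G_y/y$. For $0<a<1$, the process $(1-a)^{M_y}e^{a\Lambda_y}$ is a martingale. Thus, at any bounded stopping time at which $M_y\le b$,
\begin{equation}\label{Lam}
\E e^{a\Lambda_y}\le(1-a)^{-b},\qquad \P(\Lambda_y>2b+2u)\le e^{-u}.
\end{equation}

\begin{lemma}\label{rough}
Let $R=n/\log n$ and $\eps>0$.
\begin{itemize}
\item[(a)] $\P(G_R>(g+\eps)n)\le e^{-cn}$, and $n^{-\lambda}\log\P(G_R<(g-\eps)n)\to-\infty$.
\item[(b)] In probability, $x_1/n\to g$, $x_2/n\to0$ and $n^{1-\lambda}D_n\to\Gamma$.
\item[(c)] Uniformly in $a\in[0,1]$, $\log\E e^{-anD_n}\le-a\Gamma n^\lambda+o(n^\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bound follows from Lemma~\ref{lln}. Let $m_y=G_y-G_{2y}$, so that $\dot\Lambda_y\ge cy^{\lambda-1}m_y(m_y-2y)/n$. Fix $M\ge1$. By \eqref{Lam}, outside an event of probability $Ce^{-Mn^\lambda}\log n$, all dyadic $y\le n$ satisfy
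\[
\int_0^t(m_y/n)^2\le C\big(y^{-\lambda}+M(y/n)^{1-\lambda}\big).
\]
Summing square roots gives $\int_0^t(G_L-G_R)/n\le CL^{-\lambda/2}+o(1)$ for fixed $L$. Applying Lemma~\ref{lln} to $G_L$, with $L$ large, we obtain
\begin{equation}\label{L1}
n^{-\lambda}\log\P\Big(\int_0^t|G_R/n-g|>\eps\Big)\to-\infty.
\end{equation}
As $G_R$ is non-decreasing in time and $g$ is continuous at $t$, the second bound follows.

(b) We have $\E\Lambda_R\le\log n$, and $\dot\Lambda_R\ge cR^{1+\lambda}/n$ whenever $x_2>R$. So the time spent with $x_2>R$ tends to zero in probability. Clusters of size at most $R$ contribute $O(R^\lambda/n)$ to $D_n$. The claims now follow from (a), \eqref{L1} and the monotonicity of $x_1$.

(c) By subadditivity of $x^\lambda$,
\[
n\dot D_n+\dot\Lambda_R\ge\frac{G_R}n\sum_{x_i>R}\ell(x_i)\ge(1-o(1))\frac{G_R^{1+\lambda}}n.
\]
Outside the event in \eqref{L1}, we thus have $nD_n\ge(\Gamma-C\eps)n^\lambda-\Lambda_R$. For $a\le1-\eps$ apply \eqref{Lam} with $b=\log n$. For larger $a$ use monotonicity in $a$.
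\end{proof}

\begin{prop}\label{weights}
If $k\to\infty$ and $\theta=\theta_k\ge0$ satisfies $\limsup\theta k\le g$, then
\[
\log h^\theta_k=-\kappa k^\lambda(1-\theta k/g)+o(k^\lambda).
\]
\end{prop}

\begin{proof}
We may assume that $\theta k\to pg$ with $p\in[0,1]$. By \eqref{comp}, we may change $\theta$ by $o(1/k)$.

\emph{Upper bound.} Let $(S_m)$ be a compound Poisson process with jumps of size $j$ at rate $h_j(t)$. At integer times, $m-S_m$ is a random walk with drift $g$ and integer steps at most $1$. It hits $k$ at a time which is $(1+o(1))k/g$ in probability. So there is an integer $m\sim k/g$ with $\P(S_m=m-k)\ge1/k$. Take $\theta=p/m$, and sum \eqref{rep2} for $m$ particles over the configurations containing a cluster of size $k$. Since $h^\theta_j\ge h_j$, we get
\[
\E e^{-(1-p)mD_m}\ge h^\theta_k\,\P(S_m=m-k).
\]
Lemma~\ref{rough}(c) gives the upper bound. Together with \eqref{comp}, it implies
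\begin{equation}\label{tailh}
h^\theta_j\le Ce^{-\kappa j^\lambda/2},\qquad 0\le h^\theta_j-h_j\le C\theta j^{1+\lambda}h^\theta_j\qquad\text{if }\theta j\le g/4.
\end{equation}

\emph{Lower bound.} Let $m\to\infty$ and $\theta=p/m$. Sum \eqref{rep2} over the configurations with $x_1=gm+o(m)$ and $x_2\le gm/4$. For a suitable window $o(m)$, Lemma~\ref{rough}(b) and \eqref{tailh} give
\[
\exp\big(-(1-p)\Gamma m^\lambda-o(m^\lambda)\big)\le Cm^{3/2}\sum_{k'=gm+o(m)}h^\theta_{k'}.
\]
Choose $m$ slightly below $k/g$. Then the lower bound holds at some $k'\le k$ with $k-k'=o(k)$.

The case $p=0$, together with \eqref{super} and induction on $y$, gives $h_y\ge\exp(-Cy^\lambda)$ for all $y\ge1$. If $k'<k$, then \eqref{super} gives $h^\theta_k\ge c\,h^\theta_{k'}h_{k-k'}$, which finishes the proof.
\end{proof}

\subsection{The fluctuation of the self-interaction}
Let $d_n$ be a median of $D_n(t)$. By Lemma~\ref{rough}(b), $d_n\sim\Gamma n^{\lambda-1}$.

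\begin{prop}\label{conc}
For large $n$, all $z\ge n^{1/2+\eta}$ and all $m$ with $|m-n|\le\min(z,n/2)$,
\[
\P\big(|D_m(t)-d_n|>zn^{-1-2\eta}\big)\le e^{-cz^2/n}.
\]
\end{prop}

\begin{proof}
Since $D_m\le Cn^{\lambda-1}$, we may assume $z\le n^{1-3\eta}$. We work with $m$ particles, write $D=D_m$, and discard events of probability at most $n^Ce^{-cz^2/n}$. Use Lemma~\ref{seeded} with $\zeta=z/n$. Let $R=R(s)$ be the power of two in $[1/\tau,2/\tau)$, and let $G=G_{R(s)}(s)$. By \eqref{seed},
\[
R\le2n/z=o(\sqrt n),\qquad \bar gn\asymp Rz.
\]
The function $R$ is constant on each of $O(\log n)$ time intervals covering $[0,t]$.

\smallskip
\emph{Step 1: an almost conserved quantity.}
By Lemma~\ref{lln}, we may assume $N^m_1\ge cn$ on $[0,t]$. Let $\beta_m=\sum_i\ell(x_i)/m$. The drift of $\log N^m_1$ is then $-\ell(1)-\beta_m+O(1/n)$, and the drift of $C_m/m$ is $-\beta_m+\dot D$. Both processes have jumps $O(1/n)$ at rate $O(n)$. Moreover $\log h_1-\nu=-\ell(1)s-1$ at time $s$. The exponential martingale inequality therefore gives
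\begin{equation}\label{cons}
\log\frac{N^m_1}{mh_1}-\frac{C_m}m+\nu=-D+O(\zeta)\qquad\text{on }[0,t].
\end{equation}

\emph{Step 2: the mass of the large clusters.}
Fix $s$. For $\rho\in\R$, let
\[
\hat F(\rho)=\rho+\sum_{k\le R}h^{1/m}_ke^{-k\rho}-\nu.
\]
Define the random number $\rho$ by $\hat F'(\rho)=G/m$. By \eqref{comp}, $h^{1/m}_k=h_k(1+O(k^{1+\lambda}/n))$ for $k\le R$. Hence $\rho$ is bounded on the event $m-G\ge cn$.

Given $G$, the variables $(N^m_k)_{k\le R}$ are independent Poisson variables with means $mh^{1/m}_ke^{-k\rho}$, conditioned on their total mass being equal to its mean. This condition has probability at least $1/n$. Indeed, the mass from the sizes $2,\dots,R$ has variance at most $mR$ and jumps $o(\sqrt n)$. By the Chebyshev or Berry--Esseen inequality, it lies within $2\sqrt n$ of its mean with probability at least $c/\sqrt R$. The singletons then make up the difference with probability at least $c/\sqrt n$.

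Poisson tail bounds now show that $N^m_1$ and $\sum_{k\le R}N^m_k$ are within $z$ of their Poisson means. There are at most $G/R\le m\tau\hat F'(\rho)$ other clusters. So \eqref{cons} and the convexity of $\hat F$ give
\begin{equation}\label{two}
\hat F(\rho)\le D+C\zeta,\qquad \hat F(\rho+\tau)\ge D-C\zeta.
\end{equation}
Let $\rho'=F_s^{-1}(\zeta+D)\ge\tau$. We have $\sum_{k>R}\bar h_k\le\bar\chi\tau^2$, $\sum_{k>R}k\bar h_k\le\bar\chi\tau$ and $R^\lambda/n=o(\tau)$. With \eqref{seed}, it follows that
\[
\hat F(\rho')=D+O(\zeta),\qquad -o(\bar\chi\tau)\le\hat F'(\rho')-\Psi_s(\zeta+D)\le\bar\chi\tau.
\]
In particular $\hat F'(\rho')\ge\bar g/2$.

If $\rho>\rho'$, then $\hat F(\rho)-\hat F(\rho')\ge(\rho-\rho')\bar g/2$. If $\rho+\tau<\rho'$, then $\hat F(\rho')-\hat F(\rho+\tau)\ge(\rho'-\rho-\tau)\bar g/4$, because $\hat F'$ is concave and non-negative on $[\rho,\infty)$. Thus \eqref{two} and \eqref{seed} give $|\rho-\rho'|\le C\tau$. Since $R\tau\le2$, we have $\hat F''=O(\bar\chi)$ on $[-C\tau,\infty)$. We conclude that
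\begin{equation}\label{G}
|G/m-\Psi_s(\zeta+D)|\le C\bar\chi\tau\le2C\bar g\,v\zeta.
\end{equation}
By Fubini's theorem and Markov's inequality, we may assume that \eqref{G} holds outside a set of times of measure $n^{-2}$. These exceptional times contribute $O(n^{-2})$ to the integrals below, and we ignore them.

\smallskip
\emph{Step 3: an a priori bound.}
As long as $vD\le1$, relations \eqref{seed}, \eqref{Psi} and \eqref{G} give $G\le C\bar gn$. Hence $\dot D\le Cn^{\lambda-1}\bar g^{1+\lambda}+CR^\lambda/n$, and \eqref{H2} yields
\begin{equation}\label{apriori}
D\le Cn^{\lambda-1}v^{-\lambda}\log n+Cz^\lambda/n.
\end{equation}
As $v\le n/z$, this implies $vD\le Cz^{\lambda-1}\log n=o(1)$. By continuity, all these bounds hold on $[0,t]$.

Let $s_0$ be the first time at which $v\zeta$ is at most a small constant, or $t$ if there is no such time. Then $D(s_0)\le Cz^\lambda n^{-1}\log n$ by \eqref{apriori}. By \eqref{G}, $G\asymp\bar gn\asymp Rz$ on $(s_0,t]$.

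\smallskip
\emph{Step 4: a closed equation for $D$.}
Let $s>s_0$ and $y=R\sqrt z\le G/2$. Then
\begin{align*}
\Big|\psi(G)-\sum_{x_i>R}\psi(x_i)\Big|&\le CG^\lambda(G-G_y)+CG_y^\lambda(G_y-x_1)_+\\
&\le Cn\big(z^{-(1-\lambda)/2}\dot\Lambda_R+\dot\Lambda_y\big).
\end{align*}
For the first term we used $x_i\le Cy^{1-\lambda}\ell(x_i)$ and $G-x_i\ge G/2$ when $x_i\le y$. For the second we used $x_i\le CG_y^{1-\lambda}\ell(x_i)$ and $G_y-x_i\ge G_y/2$ when $i\ge2$ and $x_i>y$.

For each value of $R$, apply \eqref{Lam} with $u=z^2/n$, stopping when $G_R$ exceeds $CRz$. On the corresponding time interval this gives $\Lambda_R\le Cz$ and $\Lambda_y\le C(\sqrt z+z^2/n)$. Furthermore, by \eqref{H1},
\begin{equation}\label{lip}
n^{\lambda-1}\int_0^t\bar\chi\,\bar g^{\lambda-1}\le Cz^{\lambda-1}\log n=o(1).
\end{equation}
By \eqref{G}, replacing $G$ by $m\Psi_s(\zeta+D)$ in $m^{-2}\psi(G)$ changes the time integral by at most $C\zeta$ times \eqref{lip}. Replacing $m$ by $n$ costs $O(zn^{\lambda-2})$. Clusters of size at most $R$ contribute $O(z^\lambda/n)$. Altogether, for $s\in[s_0,t]$,
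\[
D(s)=\int_{s_0}^sn^{-2}\psi\big(n\Psi_r(\zeta+D(r))\big)dr+O\Big(\frac{\log n}n\Big(z^{\frac{1+\lambda}2}+\frac{z^2}n\Big)+zn^{\lambda-2}\Big).
\]
The error is $o(zn^{-1-2\eta})$.

This equation does not involve $m$. By \eqref{Psi}, the integrand has Lipschitz constant $Cn^{\lambda-1}\bar\chi\bar g^{\lambda-1}$ in $D$ on $\{vD\le1\}$. By \eqref{lip} and Gronwall's lemma, any two retained trajectories, with $m$ and $n$ particles respectively, have values $D(t)$ that differ by $o(zn^{-1-2\eta})$. The retained trajectories with $n$ particles have probability greater than $1/2$, so $d_n$ lies between two of their values.
\end{proof}

\subsection{Deviations of the compound Poisson sum}
Let $q_j=q_j(n)\ge0$ satisfy $q_j\le Ce^{-\kappa j^\lambda/2}$, and $q_j\to h_j$ for each $j$. For $m\in[n/2,2n]$, let $Q_m$ be the law of independent Poisson variables $Z_j$ with means $mq_j$. Let $S=\sum_jjZ_j$, with mean $\bar S$. The next lemma adapts classical estimates, in particular Nagaev's~\cite{Nag}, to this array.

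\begin{lemma}\label{cp}
Write $x=i-\bar S$.
\begin{itemize}
\item[(a)] Uniformly in $i$, $Q_m(S=i)=(2\pi m\chi)^{-1/2}e^{-x^2/(2m\chi)}+o(n^{-1/2})$.
\item[(b)] $Q_m(S=i)\le Cn^{-1/2}e^{-c\sigma_n(|x|)}$.
\item[(c)] Let $\sqrt{n\log n}\ll z\ll n$. Then $\log Q_n(S\le\bar S-z)\le-(1-o(1))z^2/(2\chi n)$. For each $\eps>0$ and $|x|=o(n)$,
\[
Q_n(S=i)\ge n^{-C_\eps}\exp\big(-(1+\eps)x^2/(2\chi n)\big).
\]
\item[(d)] Assume also that $\log q_j\sim-\kappa j^\lambda$ for $1\ll j\ll n$. For $z$ as in \textup{(c)},
\[
\log Q_n(S\ge\bar S+z)\sim\log Q_n(S=\lceil\bar S+z\rceil)\sim-J_n(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) This follows by Fourier inversion. The third cumulant is $O(n)$, and the characteristic function has modulus at most $\exp(-mq_1(1-\cos u))$.

(b) Let $z\ge\sqrt n$. A jump larger than $z$ has probability at most $Ce^{-cz^\lambda}$. Chernoff's bound with parameter $\pm c\sigma_n(z)/z$, applied to the other jumps, gives $Q_m(|S-\bar S|\ge z)\le Ce^{-c\sigma_n(z)}$. The same holds for $S-Z_1$. Now convolve with the Poisson law of $Z_1$, which itself satisfies (b).

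(c) The upper bound is Chernoff's, since $e^{-u}\le1-u+u^2/2$ for $u\ge0$. For the lower bound, fix $L$ large and let $u=x/(n\sum_{j\le L}j^2q_j)$. With probability at least $1/2$, the sum $\sum_{j>L}jZ_j$ is within $C\sqrt n$ of its mean. Prescribe $Z_j=\lfloor nq_j(1+uj)\rfloor$ for $2\le j\le L$, choose $Z_1$ so that $S=i$, and use Stirling's formula.

(d) For $1\le y\le i\le n$, adding one jump gives $Q_n(S=i)\ge q_yQ_n(S=i-y)$. Take for $y$ the integer part of a minimiser in $J_n(z)$, and add no jump if this minimiser is below $\sqrt n$. Then (c) gives the lower bound.

For the upper bound, fix a small $\eps>0$. Write $S=S'+S''$, where $S'$ collects the jumps of size at most $\eps z$. For $0\le u\le2\kappa z^{\lambda-1}$ and $j\le\eps z$ we have $uj\le\kappa j^\lambda/4$. By dominated convergence,
\[
\log E_{Q_n}e^{u(S'-\bar S)}\le(1+o(1))\chi nu^2/2.
\]
Next, $n\sum_{j>\eps z}q_j\exp((\kappa-\eps)(j\wedge z)^\lambda)\to0$. By subadditivity of $x^\lambda$ and Markov's inequality, $Q_n(S''\ge y)\le2\exp(-(\kappa-\eps)y^\lambda)$ for $y\le z$.

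Sum over the values $y$ of $S''\wedge z$, using $u=\min((z-y)/(\chi n),2\kappa z^{\lambda-1})$ for $S'$. Up to a factor $1-O(\eps)$, the resulting exponent is at least one of
\[
\frac{(z-y)^2}{2\chi n}+\kappa y^\lambda,\qquad \kappa z^{\lambda-1}(z-y)+\kappa y^\lambda\ \ge\ \kappa z^\lambda.
\]
Both are at least $J_n(z)$.
\end{proof}

\section{Proof of the large deviation principle}\label{s4}

\begin{proof}[Proof of Theorem~\ref{T3}]
The tail of $h_k$ is the case $\theta=0$ of Proposition~\ref{weights}. The function $I$ is continuous on $(0,g]$, tends to infinity at $0$ and vanishes only at $g$. Let $R=n/\log n$.

\emph{Upper bound.} By \eqref{rep2} and \eqref{tailh}, the probability that the clusters larger than $R$ have sizes $y_1\ge\dots\ge y_r$ is at most $Cn^{r+1}\prod_ih^{1/n}_{y_i}$. There are $\exp(O(\log^2n))$ such lists. By Lemma~\ref{rough}(a), we need only consider those with $\sum_iy_i=gn+o(n)$. Put $p_i=y_i/\sum_ly_l$. Proposition~\ref{weights} gives
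\[
\log\prod_ih^{1/n}_{y_i}=-\Gamma n^\lambda\Big(\sum_i\varphi(p_i)+o\Big(\sum_ip_i^\lambda\Big)\Big),
\]
and $\sum_ip_i^\lambda\le1+\sum_i\varphi(p_i)$. Let $j=\lfloor1/p_1\rfloor$. The vector $(p_i)$ is majorised by the vector with $j$ entries $p_1$ and one entry $1-jp_1$. Since $\varphi$ is concave and $\varphi(0)=0$, we get $\Gamma\sum_i\varphi(p_i)\ge I(gp_1)$. Finally, $gp_1=y_1/n+o(1)$.

\emph{Lower bound.} Let $0<x\le g$ and $j=\lfloor g/x\rfloor$. Prescribe $j$ clusters of size $\lfloor xn\rfloor$ and, if $jx<g$, one of size $\lfloor(g-jx)n\rfloor$. Require all other clusters to have size at most $R$. Apply \eqref{rep2}, the bound $h^{1/n}_k\ge h_k$, and Lemma~\ref{cp}(a) with $q_k=h_k\ind{k\le R}$. The probability of this event is at least $n^{-C}$ times the product of the weights $h^{1/n}$ of the prescribed clusters. By Proposition~\ref{weights}, this product is $\exp(-n^\lambda I(x)+o(n^\lambda))$.
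\end{proof}

\section{Proofs of the fluctuation results}\label{s5}

\subsection{On the weight of the giant cluster}
Fix a small $\delta\le g/4$, to be specified below. By \eqref{tailh}, for $\eps\ge0$,
\[
\eps+\sum_{j\le\delta n}h^{1/n}_je^{-j\eps}-\nu=g\eps+O(\eps^2+1/n).
\]
We define $\eps_n\sim d_n/g$ by requiring the left side to equal $d_n$. From now on, $Q_m$ refers to the weights
\[
q_j=h^{1/n}_je^{-j\eps_n}\ind{j\le\delta n}.
\]
They satisfy all the assumptions of Lemma~\ref{cp}, by Proposition~\ref{weights}. Put $g_n=1-\sum_jjq_j$. By \eqref{tailh},
\begin{equation}\label{hell}
n\sum_jj|q_j-\tilde h_j|=O(1),\qquad n\sum_j\big(q_j^{1/2}-\tilde h_j^{1/2}\big)^2\to0.
\end{equation}
In particular $ng_n=k_n+O(1)$.

Let $U=\{|x_1-gn|\le\delta n,\ x_2\le\delta n\}$. By Theorem~\ref{T3} and Lemma~\ref{rough}(a),
\begin{equation}\label{U}
\P(U^c)\le e^{-c_\delta n^\lambda}.
\end{equation}
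Define
\[
V(k)=n\pi_ne^{nd_n}\,h^{1/n}_ke^{-k\eps_n}\ind{|k-gn|\le\delta n}.
\]
By \eqref{rep2}, the event that $U$ occurs and the clusters other than the largest have counts $\gamma$ has probability
\begin{equation}\label{dens}
V\Big(n-\sum_jj\gamma_j\Big)\,Q_n(\gamma).
\end{equation}
We must therefore show that $V$ is close to $1$. Put
\[
e_n(z)=\min\big\{n^{-\eta}(1+z^2/n),\ zn^{\lambda-1}\big\}.
\]
Then $e_n(2z)\le4e_n(z)$, and
\begin{equation}\label{esig}
e_n(z)\le n^{-\eta}+\max\big(n^{-\eta},(z/n)^{1-\lambda}\big)\sigma_n(z).
\end{equation}

\begin{prop}\label{key}
Let $r=|m-n|\le n/2$. Then, with $C$ independent of $\delta$,
\[
\log E_{Q_m}V(m-S)\le o(1)+Ce_n(r).
\]
If $r=o(n)$, then also $\log E_{Q_m}V(m-S)\ge-o(1)-Ce_n(r)$.
\end{prop}

\begin{proof}
Apply \eqref{rep2} to $m$ particles, keeping $\theta=1/n$, and sum over $U$. By the choice of $\eps_n$,
\[
E_{Q_m}V(m-S)=\frac{n\pi_n}{m\pi_m}\,\E\Big[\mathbf 1_U\exp\Big((m-n)\Big(\frac mnD_m-d_n\Big)\Big)\Big].
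\]
The prefactor is $\exp(o(1)+O(r/n))$. If $r=o(n)$, then $U$ has probability $1-o(1)$ by Lemma~\ref{rough}(b). The exponent is always $O(rn^{\lambda-1})$. This proves both bounds with $rn^{\lambda-1}$ in place of $e_n(r)$.

The exponent is also at most $aY+Cr^2n^{\lambda-2}$ in absolute value, where $a=rn^{-1-2\eta}$ and $Y=n^{1+2\eta}|D_m-d_n|$. Let $z_0=\max(r,n^{1/2+\eta})$. By Proposition~\ref{conc}, $\P(Y>z)\le e^{-cz^2/n}$ for $z\ge z_0$. Since $a=o(z_0/n)$, we get $\E e^{aY}\le e^{az_0}+o(1)$, and also $\P(Y\le z_0)\to1$. Finally, $az_0\le2n^{-\eta}(1+r^2/n)$.
\end{proof}

We draw three consequences. First, given $k$, choose $m$ nearest to $k/g_n$. Proposition~\ref{key} and Lemma~\ref{cp}(a) give
\begin{equation}\label{Vup}
\sum_{|k'-k|\le\sqrt n}V(k')\le C\sqrt n\,\exp\big(Ce_n(|k-k_n|)\big).
\end{equation}

Second, combine \eqref{Vup} with Lemma~\ref{cp}(b) on windows of length $\sqrt n$. The constants in these two bounds do not depend on $\delta$. By \eqref{esig}, we can fix $\delta$ so small that, on the support of $V$, the growth in \eqref{Vup} cancels at most half of the decay in Lemma~\ref{cp}(b). Thus, for $r=|m-n|=o(n)$ and $y\ge\sqrt n$,
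\begin{equation}\label{tail}
\sum_{|k-mg_n|\ge y}V(k)\,Q_m(m-S=k)\le C\exp\big(Ce_n(r)-c\sigma_n(y)\big).
\end{equation}

Third, let $\sqrt{n\log n}\ll z\ll n$, $x\in\R$ and $\eps>0$. Then there is an integer $k$ with
\begin{equation}\label{Vlow}
|k-k_n-xz|\le\eps z,\qquad V(k)\ge e^{-o(\sigma_n(z))}.
\end{equation}
Indeed, choose $m$ with $mg_n=k_n+xz+O(1)$. Then $E_{Q_m}V(m-S)\ge e^{-o(\sigma_n(z))}$ by Proposition~\ref{key} and \eqref{esig}. By \eqref{tail}, the values of $k$ outside the window make a negligible contribution.

\subsection{On the equivalence of ensembles}

\begin{proof}[Proof of Theorem~\ref{T1}]
\emph{Step 1: convergence in law.} Let $\mathcal V_n$ be the measure with mass $V(k)/\sqrt n$ at $(k-k_n)/\sqrt n$. By \eqref{Vup}, every subsequence has a vague limit point $\mathcal V$, and $\sup_x\mathcal V([x,x+1])<\infty$. Apply Proposition~\ref{key} with $m=n+\lfloor y\sqrt n/g\rfloor$. By Lemma~\ref{cp}(a) and \eqref{tail},
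\[
\int\frac1{\sqrt{2\pi\chi}}e^{-(x-y)^2/(2\chi)}\,\mathcal V(dx)=1\qquad\text{for all }y\in\R.
\]
The measure $\mathcal V$ is tempered, and the Fourier transform of a Gaussian has no zeros. Hence $\mathcal V$ is Lebesgue measure. By \eqref{dens}, $(\Cm-k_n)/\sqrt n$ converges in law to $\mathcal N(0,\chi)$. Relations \eqref{U} and \eqref{tail} also give $\operatorname{Var}\Cm\le Cn$, locally uniformly in time.

\smallskip
\emph{Step 2: smoothness of the law.} Fix $t_1\in(\Tg,t)$. Let $\mathcal G$ be the largest cluster at time $t_1$. We work on the event $|\mathcal G|>\delta n$, whose probability tends to one. Let $X_s$ be the size of the cluster containing $\mathcal G$, and let $\mu(s)=\lceil\E\Cm(s)\rceil$.

Modify the process on $(t_1,t]$ so that this cluster fires at the deterministic rate $\ell(\mu(s))$. By Step 1 and \eqref{U}, the relative entropy of the original process with respect to the modified one is at most
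\[
\E\int_{t_1}^t\frac{(\ell(X_s)-\ell(\mu(s)))^2}{\ell(\mu(s))}ds\le Cn^{\lambda-2}\int_{t_1}^t\E(X_s-\mu(s))^2ds=O(n^{\lambda-1}).
\]
By Pinsker's inequality, the two processes are at total variation distance $o(1)$.

In the modified process, call a particle \emph{idle} if
\begin{itemize}
\item it is a singleton at time $t_1$ and is never a target during $(t_1,t]$;
\item during $(t_1,t]$ it either does not fire, or fires first at a particle of $\mathcal G$.
\end{itemize}
Condition on the state at $t_1$, on the set $\mathcal A$ of idle particles, and on all firings other than those of idle singletons. An idle particle affects the firing rate of no other cluster, so the likelihood factorises over $\mathcal A$. The idle particles thus join $\mathcal G$ independently, each with odds $(|\mathcal G|/n)(e^{\ell(1)(t-t_1)}-1)$.

Hence $X_t$ is conditionally a constant plus a binomial variable with $|\mathcal A|$ trials and success probability bounded away from $0$ and $1$. Every singleton at time $t$ is idle unless it has targeted itself. So $|\mathcal A|\ge cn$ with probability tending to one. Since $X_t=\Cm$ on $U$, we obtain
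\[
d_{\rm TV}(\Cm,\Cm+j)\le C|j|/\sqrt n+o(1)\qquad\text{uniformly in }j.
\]

\emph{Step 3: conclusion.} Add to $\Cm$ an independent uniform integer in $[0,\eps\sqrt n]$. By Step 2, this changes its law by at most $C\eps+o(1)$. By Step 1 and Scheff\'e's lemma, the rescaled mass function of the sum converges in $L^1$. The same holds for $n-S$ under $Q_n$, with the same limit. Hence $d_{\rm TV}(\Cm,n-S)\to0$.

By \eqref{dens}, given $U$ and the value of $\Cm$, the other clusters have the law $Q_n$ conditioned on $S=n-\Cm$. So their law is within $o(1)$ of $Q_n$. The Hellinger bound in \eqref{hell} allows us to replace $q_j$ by $\tilde h_j$. The remaining assertions follow from the Poisson law and from $\log h_k\sim-\kappa k^\lambda$.
\end{proof}

\subsection{On the moderate deviations}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $z=a_n\sqrt n$. Since $\sigma_n(z)\gg\log n$, polynomial factors are negligible.

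\smallskip
\emph{The lower tail of the largest cluster.} Here \eqref{U} is negligible, because $J_n(z)=o(n^\lambda)$. By \eqref{tail} with $m=n$, so are the values $\Cm<k_n-Mz$ when $M$ is large. On the remaining values, $V\le e^{o(\sigma_n(z))}$ by \eqref{Vup} and \eqref{esig}. The upper bound follows from \eqref{dens} and Lemma~\ref{cp}(d).

For the lower bound, take $k$ from \eqref{Vlow} with $x=-1-2\eps$. Apply Lemma~\ref{cp}(d) to $Q_n(S=n-k)$, and use $J_n((1+3\eps)z)\le(1+3\eps)^2J_n(z)$.

\smallskip
\emph{The other upper bounds.} Let $H$ be an event determined by the clusters of size at most $\delta n$. Passing to subsequences, we distinguish two cases.

Suppose that $a_n^2=o(n^\lambda)$. Given $M$, define $z'=o(n)$ by $\sigma_n(z')=Ma_n^2$. Use \eqref{Vup} for $|k-k_n|\le z'$, and \eqref{tail} and \eqref{U} elsewhere. This gives
\[
\P(H)\le e^{o(a_n^2)}Q_n(H)+Ce^{-cMa_n^2}.
\]

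Suppose instead that $a_n^2\ge cn^\lambda$. By Lemma~\ref{rough}(a), we have $x_1\le gn+o(n)$ outside an event of probability $e^{-Ma_n^2}$. By Proposition~\ref{weights}, each of the at most $1/\delta$ clusters larger than $\delta n$ then has weight at most $e^{o(n^\lambda)}$. So \eqref{rep2} gives the same inequality, with $Q_n$ replaced by the Poisson family with means $nh^{1/n}_j\ind{j\le\delta n}$. This replacement shifts the means of $Z_k$, $\sum_jZ_j$ and $S$ by $O(n^\lambda)=o(z)$.

In both cases, the upper bounds for $N^n_k$ and $C_n$ follow from the MDP for a Poisson variable. The upper bound for $\P(\Cm\ge k_n+z)$ follows from Lemma~\ref{cp}(c).

\smallskip
\emph{The other lower bounds.} For the upper tail of $\Cm$, use \eqref{Vlow} with $x=1+2\eps$ and Lemma~\ref{cp}(c).

For the counts, let $W=\sum_jf(j)(Z_j-nq_j)$, with $f=\mathbf 1_{\{k\}}$ or $f=1$, and let $b=\sum_jf(j)h_j$. Fix $x\in\R$ and $\eps'>0$. Let $Q'$ be the tilt of $Q_n$ by $\exp(xzW/(nb))$. It is again a Poisson family to which Lemma~\ref{cp}(c) applies. Under $Q'$ the mean of $S$ is shifted by $(x'+o(1))z$ for some constant $x'$, and
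\[
Q'(|W-xz|>\eps'z)\le e^{-c\eps'^2a_n^2}.
\]
By \eqref{Vlow} and Lemma~\ref{cp}(c), there is $k'$ with $V(k')\ge e^{-o(a_n^2)}$ and $Q'(S=n-k')\ge e^{-C\eps^2a_n^2}$. Take $\eps$ much smaller than $\eps'$. Then \eqref{dens} gives
\[
\P(|W-xz|\le\eps'z)\ge\exp\Big(-a_n^2\Big(\frac{x^2}{2b}+C\eps'+o(1)\Big)\Big),
\]
where $W$ is evaluated on the clusters other than the largest. This proves the two MDPs.

Finally, $J_n(z)\sim z^2/(2\chi n)$ when $z\ll n^{1/(2-\lambda)}$. If instead $z\ge cn^{1/(2-\lambda)}$ along a subsequence, then $J_n(xz)\le Cx^\lambda a_n^2$ for $x>0$, which rules out a quadratic rate function. This proves the stated criterion on $a_n$.
\end{proof}

\section{Discussion: other kernels}\label{s6}

The Erd\H{o}s--R\'enyi graph corresponds to $\ell(k)=k/2$, that is, to $\lambda=1$. There $D_n$ is of order one and is determined to first order by the path of the giant, so it fluctuates on the scale $n^{-1/2}$. The quantity \eqref{lip} is no longer small, and $V$ is not asymptotically constant. Its Gaussian profile is what Sun computes in~\cite{Sun}. The analogy between gelation and condensation proposed there thus becomes a full equivalence of ensembles when $\lambda<1$.

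Our proofs rely on the product form in Proposition~\ref{rep}. They do not cover gelling kernels outside the class \eqref{K}, such as $(ij)^\alpha$ with $1/2<\alpha<1$. They also do not cover the critical time $t=\Tg$.

\end{document}
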